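\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IR}{\operatorname{InRad}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title[Optimal Dirichlet eigenvalue bounds for directed graphs]{Optimal Dirichlet eigenvalue bounds for directed graphs under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa-Sakurai-Yamada estimated the first Dirichlet eigenvalue of the $p$-Laplacian outside a ball in a directed graph, in terms of lower bounds $K$ and $\Lambda$ for the Ricci and asymptotic mean curvatures and an upper bound for the inscribed radius. We prove a stronger estimate which needs no bound on the inscribed radius. For $K\leq 1/2$ we determine the optimal constant, for all $p$ and all radii, as the value of an explicit finite-dimensional convex program. For the ball of radius $R$, its order is $\min\{K+\Lambda/R,K^{p/2}\}$, and it has a closed form for $p=1$ and in a natural range for $p=2$. We also find the optimal constant for undirected graphs when $K\leq 1$.
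\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold with boundary, lower bounds for the Ricci curvature and for the mean curvature of the boundary lead to sharp estimates of the first Dirichlet eigenvalue (see Kasue \cite{K}). For undirected graphs, a Ricci curvature was defined by Lin-Lu-Yau \cite{LLY} following Ollivier \cite{O}, and M\"unch-Wojciechowski \cite{MW} proved a Laplacian comparison for it. Ozawa-Sakurai-Yamada \cite{OSY1} carried this theory over to directed graphs by means of the Chung Laplacian \cite{C}.

Let us recall their eigenvalue estimate (see Section \ref{sec:pre} for the notation). Let $(V,\mu)$ be a simple, strongly connected, finite weighted directed graph, and let $x\in V$. Suppose that the Ricci curvature and the asymptotic mean curvature satisfy
\begin{equation}\label{eq:hyp}
\inf_{y\in V\setminus\{x\}}\kappa(x,y)\geq K,\qquad \cH_x\geq \Lambda
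\end{equation}
for some $K\in\mathbb{R}$ and $\Lambda\leq -1$. Set $E_R(x):=\{y\in V\mid d(x,y)\geq R\}$. Theorem 1.2 in \cite{OSY1} states that if $p>1$, $\IR_xV\leq D$ and $KR+\Lambda>0$, then
\begin{equation}\label{eq:OSY}
\lambda^D_p(E_R(x))\geq \frac{2^{p-1}}{p^p}\left(\frac{KR+\Lambda}{D}\right)^p.
\end{equation}
Their later papers deal with maximal diameter \cite{OSY2} and concentration of measure \cite{OSY3}. We know of no improvement of \eqref{eq:OSY} in the literature. The present paper asks for the best constant that can stand on its right hand side.

\subsection{Main results and organization}
Since $d$ is integer valued, we take $R$ and $D$ to be positive integers. Throughout, we write
\[
b_r:=Kr+\Lambda,\qquad b:=b_R,\qquad \gamma:=\frac{b}{R}=K+\frac{\Lambda}{R},
\]
and we assume $b>0$ unless otherwise stated; in particular, $K>0$. We allow $p=1$, in which case $\lambda^D_1$ is the Dirichlet isoperimetric constant (see Proposition 1.1 in \cite{HW}). For $c\in[0,1]$ we put
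\[
F_p(c):=\frac12\left(c+\bigl(1-(1-c)^{1/p}\bigr)^p\right).
\]
Then $c/2\leq F_p(c)\leq c$, $F_1(c)=c$ and $F_2(c)=1-\sqrt{1-c}$.

Our first result removes the inscribed radius from \eqref{eq:OSY}.

\begin{thm}\label{thm:explicit}
Assume \eqref{eq:hyp} and $E_R(x)\neq\emptyset$. Then $2b\leq R+1$, and
\[
\lambda^D_p(E_R(x))\geq
\begin{cases}
\max\left\{\gamma,\ F_p\left(\dfrac{2b}{R+1}\right)\right\} & \text{if $1\leq p\leq 2$},\\[3mm]
\min\left\{\dfrac{2\gamma}{p},\ \dfrac12\left(\dfrac{8K}{p^2}\right)^{p/2}\right\} & \text{if $p>2$}.
\end{cases}
\]
\end{thm}

This is strictly stronger than \eqref{eq:OSY} in every case. Indeed, the right hand side of \eqref{eq:OSY} is at most $\frac12(2\gamma/p)^p$, and we have $\gamma\leq1$ and $\gamma^2<K$. For $p=1$, it replaces the isoperimetric bound $b/D$ of Proposition 9.6 in \cite{OSY1} by $2b/(R+1)$.

The optimal constant is described by the following convex program.

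\begin{defi}\label{defi:theta}
Let $p\geq1$, $\Lambda<0$ and $R\leq D$. We call $\lambda\in\mathbb{R}$ \emph{feasible} if there are $h_r\geq 0$ and $A_r,B_r\in\mathbb{R}$ for $r=R,\dots,D$ such that
\begin{gather}
A_r+B_r\leq 2(b_rh_r-\lambda),\tag{P1}\\
rh_r\leq 1+A_r,\qquad h_r\leq 1+B_r,\tag{P2}\\
(r-r')(h_rs^p-h_{r'}t^p)\leq |s-t|^p+A_rs^p+B_{r'}t^p\tag{P3}
\end{gather}
for all $r,r'\in\{R,\dots,D\}$ with $r'\leq r+1$, and all $s,t\geq0$. We denote by $\Theta_p=\Theta_p(K,\Lambda,R,D)$ the supremum of all feasible $\lambda$.
\end{defi}

\begin{thm}\label{thm:optimal}
Let $p\geq1$, $K\leq1/2$, $\Lambda\leq-1$ and $R\leq D$. Then
\[
\inf\lambda^D_p(E_R(x))=
\begin{cases}
\Theta_p(K,\Lambda,R,D)&\text{if $\Lambda<-1$},\\
\Theta_p(K,K-1,R-1,D-1)&\text{if $\Lambda=-1$},
\end{cases}
\]
where the infimum is taken over all $(V,\mu)$ and $x\in V$ satisfying \eqref{eq:hyp} and $R\leq\IR_xV\leq D$.
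\end{thm}

This formula fails for every $K>1/2$, and the assumption $b>0$ cannot be dropped (see Remark \ref{rem:range}). For directed graphs with $K>1/2$, Theorem \ref{thm:explicit} holds, but we do not determine the optimal constant.

We next evaluate $\Theta_p$. The range of $\Lambda$ below covers both cases of Theorem \ref{thm:optimal}.

\begin{thm}\label{thm:value}
Let $K\leq1/2$, $\Lambda\leq-1/2$ and $R\leq D$.
\begin{enumerate}
\item For $1\leq p\leq2$,
\[
F_p\left(\frac{2b}{R+1}\right)\leq\Theta_p\leq F_p\left(\frac{2b}{R}\right).
\]
The first inequality is an equality if $p=1$. The second one is an equality if $p=2$ and $KR\leq2|\Lambda|$, so that $\Theta_2=1-\sqrt{1-2\gamma}$.
\item For $p>2$,
\[
\min\left\{\frac{2\gamma}{p},\ \frac12\left(\frac{8K}{p^2}\right)^{p/2}\right\}\leq\Theta_p\leq F_p(2\gamma)\leq 2\gamma.
\]
If moreover $K\leq1/4$, then $\inf_{D}\Theta_p\leq(32K/p^2)^{p/2}$.
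\end{enumerate}
\end{thm}

Thus, for $K\leq1/2$ and with no bound on the inscribed radius, the optimal constant is comparable to $\min\{\gamma,K^{p/2}\}$, with factors depending only on $p$. The condition $KR\leq2|\Lambda|$ is of Bonnet-Myers type. By Theorem 8.3 in \cite{OSY1}, it follows from \eqref{eq:hyp} as soon as the reverse asymptotic mean curvature is at least $\Lambda$ at one vertex of $E_R(x)$.

The almost extremal graphs in Theorem \ref{thm:optimal} are genuinely directed. Among undirected graphs, where $\cH_x=-1$ and $\IR_xV\leq2/K$, the extremals are weighted paths ending in a fork or a triangle. We denote them by $G_N$, and define them in Section \ref{sec:undirected}.

\begin{thm}\label{thm:undirected}
Let $p>1$, $0<K\leq1$ and $1/K<R\leq D\leq2/K$. Among undirected graphs satisfying $\inf_{y\neq x}\kappa(x,y)\geq K$ and $R\leq\IR_xV\leq D$, the eigenvalue $\lambda^D_p(E_R(x))$ is minimized by one of $G_R,\dots,G_D$.

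For $p=2$, the minimum equals $KR-1$ if $KR-1\leq K$, and it is attained by $G_D$ if $KR-1\geq K$. If $p=2$, $K=2/n$, $D=n$ and $R\geq n/2+1$, it is also attained by the $n$-dimensional hypercube.
\end{thm}

Some of our tools are standard. For $p=2$, the bound $\lambda_2^D\geq\gamma$ follows at once from the Laplacian comparison of \cite{OSY1} and the positive supersolution principle (see Theorem 3.1 in \cite{HK}, and cf.\ \cite{TM}). We pass between exponents by a power substitution, as in Proposition 3.1 in \cite{HW}. Theorem \ref{thm:undirected} uses the discrete Picone inequality (\cite{Am}, see also \cite{F}), and is in the spirit of the comparison with spherically symmetric graphs in \cite{KLW}. The additional ingredient in the directed case is the conservation of the stationary flow, whose Lagrange multipliers are the differences $A_r-B_r$. The main work is to show that nothing further can be extracted from \eqref{eq:hyp}.

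Section \ref{sec:pre} collects notation and elementary inequalities. Theorems \ref{thm:explicit}, \ref{thm:optimal}, \ref{thm:value} and \ref{thm:undirected} are proved in Sections \ref{sec:lower}, \ref{sec:opt}, \ref{sec:value} and \ref{sec:undirected}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Directed graphs and Laplacian}
We follow the notation of \cite{OSY1}. The edge weight $\mu:V\times V\to[0,\infty)$ vanishes on the diagonal, and $y\to z$ means $\mu_{yz}>0$. Put $\mu(y):=\sum_z\mu_{yz}$ and $P(y,z):=\mu_{yz}/\mu(y)$. Let $\m$ be the Perron measure, that is, the stationary probability measure of $P$. We set
\[
Q(y,z):=\m(y)P(y,z),\quad \m_{yz}:=\frac{Q(y,z)+Q(z,y)}{2},\quad \cP(y,z):=\frac{\m_{yz}}{\m(y)}.
\]
Both marginals of $Q$ are equal to $\m$. The Chung Laplacian is $\cL f(y):=\sum_z\cP(y,z)(f(y)-f(z))$, and it satisfies
\begin{equation}\label{eq:ibp}
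\sum_yv(y)\cL f(y)\m(y)=\frac12\sum_{y,z}Q(y,z)(f(y)-f(z))(v(y)-v(z)).
\end{equation}
For a non-empty $\mathcal{V}\subsetneq V$, the number $\lambda^D_p(\mathcal{V})$ is the infimum of
\[
\mathcal{R}_p(g):=\frac{\frac12\sum_{y,z}Q(y,z)|g(y)-g(z)|^p}{\sum_y|g(y)|^p\m(y)}
\]
over all non-zero $g$ vanishing outside $\mathcal{V}$. It suffices to consider $g\geq0$. For $p>1$, this is the first Dirichlet eigenvalue of
\[
\cL_pf(y):=\sum_z\cP(y,z)|f(y)-f(z)|^{p-2}(f(y)-f(z)).
\]

Let $d(y,z)$ be the least length of a directed path from $y$ to $z$. For the base vertex $x$, we write $\rho:=d(x,\cdot)$, $\IR_xV:=\max\rho$ and $\cH_x:=\cL\rho(x)$. If $y\to z$, then $\rho(z)\leq\rho(y)+1$. Consequently,
\begin{equation}\label{eq:trivial}
\cL\rho(y)\leq\frac{\rho(y)+1}{2},\qquad \cH_x=-\frac12-\frac{1}{2}\sum_z\frac{Q(z,x)}{\m(x)}\rho(z).
\end{equation}

\subsection{Ricci curvature}
We use the Ricci curvature only through the following formula (Theorem 3.10 in \cite{OSY1}, extending Theorem 2.1 in \cite{MW}). For $y\neq x$,
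\begin{equation}\label{eq:kappa}
\rho(y)\,\kappa(x,y)=\inf_f\,\bigl(\cL f(y)-\cL f(x)\bigr),
\end{equation}
where $f$ ranges over all functions with $f(x)=0$, $f(y)=\rho(y)$, and $f(w)-f(z)\leq d(z,w)$ for all $z,w\in V$. The choice $f=\rho$ gives the Laplacian comparison (Theorem 1.1 in \cite{OSY1}): under \eqref{eq:hyp},
\begin{equation}\label{eq:lap}
\cL\rho\geq K\rho+\Lambda.
\end{equation}
Conversely, every $f$ in \eqref{eq:kappa} satisfies $\rho(y)-d(\cdot,y)\leq f\leq\rho$. Hence
\begin{equation}\label{eq:converse}
\rho(y)\,\kappa(x,y)\geq\cL\rho(y)+\sum_z\cP(x,z)\bigl(\rho(y)-d(z,y)\bigr).
\end{equation}
If $x$ has only one neighbor, the last sum equals $1$.

\subsection{Elementary inequalities}
Let $s,t\geq0$. For $\alpha,\beta>0$, the AM-GM inequality gives
\begin{equation}\label{eq:amgm}
(\alpha-\beta)\left(\frac{s^p}{\alpha}-\frac{t^p}{\beta}\right)\leq(s^{p/2}-t^{p/2})^2.
\end{equation}
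We also have
\begin{equation}\label{eq:power}
(s^{p/2}-t^{p/2})^2\leq
\begin{cases}
|s-t|^p&\text{if $p\leq2$},\\[1mm]
\dfrac{p^2}{4}|s-t|^2\left(\dfrac{s^p+t^p}{2}\right)^{1-2/p}&\text{if $p>2$}.
\end{cases}
\end{equation}
The first case is the subadditivity of $\xi^{p/2}$. The second one follows from Jensen's inequality, since the mean of $\xi^p$ between $s$ and $t$ is at most $(s^p+t^p)/2$. Finally, for $\sigma\in(0,1)$ convexity yields $t^p\leq\sigma^{1-p}s^p+(1-\sigma)^{1-p}|s-t|^p$, that is,
\begin{equation}\label{eq:convex}
|s-t|^p+\left(\frac{1-\sigma}{\sigma}\right)^{p-1}s^p-(1-\sigma)^{p-1}t^p\geq0.
\end{equation}

\section{Lower bounds}\label{sec:lower}

\subsection{Feasible numbers and eigenvalues}

\begin{prop}\label{prop:weak}
Assume \eqref{eq:hyp} and $R\leq\IR_xV\leq D$. Then
\[
\lambda^D_p(E_R(x))\geq\Theta_p(K,\Lambda,R,D).
\]
If $\Lambda=-1$ and $K<1$, then also $\lambda^D_p(E_R(x))\geq\Theta_p(K,K-1,R-1,D-1)$.
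\end{prop}

\begin{proof}
Let $\lambda$ be feasible, and set $h_r=A_r=B_r=0$ for $r<R$. Let $g\geq0$ vanish outside $E_R(x)$. For every edge $y\to z$, the inequality (P3) holds with
\[
(r,r',s,t)=(\rho(y),\rho(z),g(y),g(z)).
\]
Indeed, this is clear if $r,r'\geq R$ or $r,r'<R$. If $r'<R\leq r$, then $t=0$ and $r-r'\leq r$, so it follows from the first half of (P2). If $r<R\leq r'$, then $s=0$ and $r'=r+1$, so it follows from the second half.

We multiply these inequalities by $Q(y,z)/2$ and sum them. By \eqref{eq:ibp}, and since both marginals of $Q$ are $\m$,
\[
\sum_Vh_\rho\, g^p\,\cL\rho\;\m\leq\frac12\sum_{y,z}Q(y,z)|g(y)-g(z)|^p+\frac12\sum_V(A_\rho+B_\rho)g^p\,\m.
\]
Now \eqref{eq:lap} and (P1) give $\mathcal{R}_p(g)\geq\lambda$.

Let $\Lambda=-1$ and $K<1$, so that $R\geq2$. By \eqref{eq:trivial}, there is no edge from $E_R(x)$ to $x$. Hence $\rho-1$ is non-negative at the end of each edge starting in $E_R(x)$. Since $\cL(\rho-1)\geq K(\rho-1)+K-1$, the same argument applies to $\rho-1$.
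\end{proof}

\subsection{Explicit solutions}
In this subsection, $\Lambda<0$ and $D\geq R$ are arbitrary. Note that $b_r/r$ and $b_r/(r+1)$ are increasing in $r$.

\begin{lem}\label{lem:small}
Let $1\leq p\leq2$. Then $\Theta_p\geq\gamma$. If $2b\leq R+1$, then also $\Theta_p\geq F_p(2b/(R+1))$.
\end{lem}

\begin{proof}
The choice $h_r=1/r$, $A_r=B_r=0$ shows that $\gamma$ is feasible, by \eqref{eq:amgm} and \eqref{eq:power}.

By continuity, it remains to prove $\Theta_p\geq F_p(c)$ for $0<c<2b/(R+1)$. Put
\[
\sigma:=(1-c)^{1/p},\qquad A:=\left(\frac{1-\sigma}{\sigma}\right)^{p-1},\qquad B:=-(1-\sigma)^{p-1}.
\]
If $A\leq1/R$, then $(1-\sigma)^p\leq A(1-\sigma)\leq c/R$. Hence $F_p(c)\leq c(R+1)/(2R)\leq\gamma$, and we are done. We may thus assume $A>1/R$. Set
\[
h_r:=\frac{1+A}{r+1},\qquad A_r:=A-h_r,\qquad B_r:=B+h_r.
\]
Then (P2) holds since $B\geq-1$. Moreover, (P1) holds with $\lambda=F_p(c)$, because
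\[
2b_rh_r-A_r-B_r\geq c(1+A)-A-B=c-A\sigma^p-B=c+(1-\sigma)^p.
\]
The condition (P3) reads
\begin{equation}\label{eq:P3small}
(1+A)X\leq|s-t|^p+As^p+Bt^p,
\end{equation}
where
\[
X:=(r+1-r')\left(\frac{s^p}{r+1}-\frac{t^p}{r'+1}\right).
\]
If $r'=r+1$ or $s\leq t$, then $X\leq0$, and \eqref{eq:P3small} follows from \eqref{eq:convex}.

Let $r'\leq r$ and $s>t$, and write $u:=s^{p/2}$, $v:=t^{p/2}$. By \eqref{eq:power} and $B\geq-A$, it suffices to show
\[
(u-v)^2-X+A(u^2-v^2-X)\geq0.
\]
Since $X\leq u^2-v^2$ and $A\geq1/r'$, the left hand side is at least
\[
(u-v)^2-X+\frac{u^2-v^2-X}{r'}=\frac{r'+1}{r+1}u^2-2uv+\frac{r}{r'}v^2.
\]
This is non-negative because $r(r'+1)\geq r'(r+1)$.
\end{proof}

\begin{lem}\label{lem:large}
For $p>2$, we have $\Theta_p\geq\min\{2\gamma/p,\frac12(8K/p^2)^{p/2}\}$.
\end{lem}

\begin{proof}
Set $\theta:=\min\{\gamma,\frac p4(8K/p^2)^{p/2}\}$, and define $\delta>0$ by $\theta=2K\delta^{p-2}/p$. Then $\delta^2\leq8K/p^2$. We take
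\[
h_r:=\frac{\theta}{b_r},\qquad A_r=B_r:=\frac{p-2}{4}\delta^p.
\]
Since $rh_r\leq\theta/\gamma\leq1$, we have (P2). Put $M:=(s^p+t^p)/2$. From $r-r'=(b_r-b_{r'})/K$, \eqref{eq:amgm}, \eqref{eq:power} and Young's inequality, we obtain
\[
(r-r')(h_rs^p-h_{r'}t^p)\leq\frac p2|s-t|^2(\delta^pM)^{1-2/p}\leq|s-t|^p+\frac{p-2}{2}\delta^pM.
\]
This is (P3). Finally, (P1) holds with
\[
\lambda=\theta-\frac{p-2}{4}\delta^p=\theta\left(1-\frac{p(p-2)}{8K}\delta^2\right)\geq\frac{2\theta}{p}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:two}
If $b\leq|\Lambda|$ and $2b\leq R-1$, then $\Theta_2\geq1-\sqrt{1-2\gamma}$.
\end{lem}

\begin{proof}
Put $\sigma:=\sqrt{1-2\gamma}$ and $\gamma_r:=b_r/r$. We take
\[
h_r:=\frac{1}{\sigma r},\qquad A_r:=\frac1\sigma-1,\qquad B_r:=\sigma-1+\frac{2(\gamma_r-\gamma)}{\sigma}.
\]
Then (P1) is an equality for $\lambda=1-\sigma$, and (P2) follows from $\sigma^2R\geq1$. The condition (P3) becomes
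\[
\frac{r'}{\sigma r}s^2-2st+\frac1\sigma\left(\frac{r}{r'}+2\gamma_{r'}-4\gamma\right)t^2\geq0.
\]
The product of the two outer coefficients is at least $1$ if and only if
\[
r'(\gamma_{r'}-\gamma)+\gamma(r-r')\geq0,
\]
that is, $|\Lambda|(r'-R)+b(r-r')\geq0$. This is obvious for $r'\leq r$. For $r'=r+1$, it follows from $b\leq|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
At a vertex with $\rho=R$, the inequalities \eqref{eq:trivial} and \eqref{eq:lap} give $2b\leq R+1$. We then apply Proposition \ref{prop:weak} with $D=\IR_xV$, together with Lemmas \ref{lem:small} and \ref{lem:large}.
\end{proof}

\section{Optimality}\label{sec:opt}

In the first two subsections, we fix $K\leq1/2$, $\Lambda<0$, $2\leq R\leq D$ and $\lambda>\Theta_p(K,\Lambda,R,D)$. Note that $\lambda>0$ and $b_j<(j+1)/2$ for all $j$. We first find a distribution of edge types with small energy, and then build a graph from rescaled copies of it.

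\subsection{Duality}
A \emph{type} is a quadruple $(r,s;r',t)$ of one of the following three kinds:
\begin{itemize}
\item an \emph{exit} $(j,1;0,0)$, where $R\leq j\leq D$;
\item an \emph{entry} $(j-1,0;j,1)$, where $R\leq j\leq D$;
\item an \emph{inner type} $(r,1;r',e^q)$, where $R\leq r,r'\leq D$, $r'\leq r+1$ and $q\in\mathbb{Q}\setminus\{0\}$.
\end{itemize}
A \emph{plan} is a finitely supported non-negative function $\omega$ on the set of types. For $R\leq j\leq D$, we define
\begin{gather*}
O_j:=\sum_{r=j}\omega s^p,\qquad I_j:=\sum_{r'=j}\omega t^p,\qquad \mathcal{E}:=\frac12\sum\omega|s-t|^p,\\
J_j:=\frac12\sum_{r=j}\omega s^p(r-r')+\frac12\sum_{r'=j}\omega t^p(r'-r),
\end{gather*}
where the sums run over types.

\begin{lem}\label{lem:plan}
There is a plan such that $O_j=I_j$ and $J_j>b_jO_j$ for all $j$, and $\mathcal{E}<\lambda\sum_jO_j$.
\end{lem}

\begin{proof}
Let $\mathcal{C}\subset\mathbb{R}^{2(D-R+1)+1}$ be the convex cone of all vectors
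\[
\Bigl((O_j-I_j)_j,\ (b_jO_j-J_j+u_j)_j,\ \mathcal{E}-\lambda\sum_jO_j+v\Bigr),
\]
where $\omega$ is a plan and $u_j,v\geq0$. The lemma follows if $\mathcal{C}$ contains the vector $((0)_j,(-1)_j,-1)$. If it does not, then $\mathcal{C}$ is not the whole space. So some non-zero vector $((\psi_j)_j,(h_j)_j,\nu)$ has a non-negative inner product with all of $\mathcal{C}$. Varying $u_j$ and $v$, we see $h_j\geq0$ and $\nu\geq0$.

Suppose $\nu=0$. The plan with unit weight on the exit and the entry at $j$ has $O_j=I_j=1$ and $J_j=(j+1)/2>b_j$. This forces $h_j=0$. The exit alone then gives $\psi_j\geq0$, and the entry alone gives $\psi_j\leq0$. Hence the whole vector vanishes, which is impossible.

We may therefore assume $\nu=1$. Put
\[
A_j:=2(\psi_j+b_jh_j-\lambda),\qquad B_j:=-2\psi_j,
\]
so that (P1) holds. Testing with a single exit or entry gives (P2). Testing with a single inner type gives (P3) for $(s,t)=(1,e^q)$, and hence for all $s,t\geq0$ by homogeneity and continuity. Thus $\lambda$ is feasible, which contradicts $\lambda>\Theta_p$.
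\end{proof}

\subsection{Realization of a plan}
A \emph{circulation} on a finite set $V$ is a weight $\mu\geq0$ with $\sum_z\mu_{zy}=\mu(y)$ for all $y$. Given a level function $\ell:V\to\mathbb{Z}$, we call a pair $(y,z)$ \emph{allowed} if $y\neq z$ and $\ell(z)\leq\ell(y)+1$. For any weight $\mu$, we set
\[
J_\mu(y):=\frac12\sum_z(\mu_{yz}+\mu_{zy})(\ell(y)-\ell(z)).
\]
For a strongly connected circulation, $Q$ is proportional to $\mu$, and $\cL\ell(y)=J_\mu(y)/\mu(y)$.

\begin{lem}\label{lem:real}
There exist a finite set $V=\{x_0,\dots,x_D\}\sqcup W$, a level function $\ell$ with $\ell(x_j)=j$ and $R\leq\ell\leq D$ on $W$, a circulation $\mu^1$ supported on allowed pairs, and a function $g\geq0$ vanishing outside $W$, such that
\begin{gather}
\mu^1(y)>0\quad\text{and}\quad J_{\mu^1}(y)>b_{\ell(y)}\mu^1(y)\qquad\text{for all $y\in W$},\label{eq:drift}\\
\frac12\sum_{y,z}\mu^1_{yz}|g(y)-g(z)|^p<\lambda\sum_y\mu^1(y)g(y)^p.\label{eq:energy}
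\end{gather}
\end{lem}

\begin{proof}
Let $\omega$ be the plan in Lemma \ref{lem:plan}. Choose $\eta>0$ and $k_0\in\mathbb{N}$ such that every non-zero $s$ or $t$ in its support is of the form $e^{\eta k}$ with $k\in\mathbb{Z}$ and $|k|\leq k_0$. For a large integer $n$, we set $x_j:=(j,0)$ and
\[
W:=\{(j,e^{\eta k})\mid R\leq j\leq D,\ -k_0\leq k\leq n+k_0\}.
\]
Let $\ell$ and $g$ be the first and the second coordinate. For each type in the support of $\omega$ and each $c\in\{1,e^\eta,\dots,e^{n\eta}\}$, we add the weight $\omega c^{-p}$ to the allowed pair $((r,cs),(r',ct))$. For the resulting weight, the two sides of \eqref{eq:energy} are $(n+1)\mathcal{E}$ and $(n+1)\lambda\sum_jO_j$.

Let $y=(j,e^{\eta k})\in W$. If $k_0\leq k\leq n-k_0$, then the outgoing weight, the incoming weight and the quantity $J$ at $y$ are
\[
g(y)^{-p}O_j,\qquad g(y)^{-p}I_j,\qquad g(y)^{-p}J_j.
\]
So $y$ is balanced, and the second inequality in \eqref{eq:drift} holds at $y$.

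There are at most $4k_0(D-R+1)$ other vertices $y\in W$. At each of them, the three quantities are $O(g(y)^{-p})$ uniformly in $n$. We add weight to $(x_{j-1},y)$ or to $(y,x_0)$ so as to balance $y$, and then add $Mg(y)^{-p}$ to both pairs. The last step increases $J-b_j\mu$ at $y$ by
\[
M\left(\frac{j+1}{2}-b_j\right)g(y)^{-p}.
\]
Hence a constant $M$ independent of $n$ makes $J-b_j\mu$ positive at $y$. No other vertex of $W$ is affected. At a balanced vertex, $J>b_j\mu$ implies $\mu>0$, so \eqref{eq:drift} now holds on all of $W$.

These corrections increase the left hand side of \eqref{eq:energy} by $O(1)$, and do not decrease its right hand side. Thus \eqref{eq:energy} holds for large $n$.

Finally, for each pair $(x_{j-1},y)$ with $y\in W$, we add its weight to every edge of the path $x_0\to\dots\to x_{j-1}$. This changes neither \eqref{eq:drift} nor \eqref{eq:energy}. All vertices other than $x_0$ are now balanced, and hence so is $x_0$.
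\end{proof}

\subsection{Construction of the graphs}
It remains to attach a part which produces the required curvature at the base vertex.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The lower bound is Proposition \ref{prop:weak}. For the upper bound, note first that $R>2|\Lambda|\geq2$.

\smallskip
\emph{The case $\Lambda<-1$.} Fix $\lambda>\Theta_p(K,\Lambda,R,D)$, and take $V,\ell,\mu^1,g$ as in Lemma \ref{lem:real}. Choose $\zeta>0$ such that
\[
J_{\mu^1}(y)/\mu^1(y)>b_{\ell(y)}+\zeta\qquad\text{for all $y\in W$}.
\]
Let $m\geq1$ be the integer with $m+1<2|\Lambda|\leq m+2$. Then $m+2\leq R$. Choose $\tau\in(0,1)$ with
\begin{equation}\label{eq:tau}
|\Lambda|-\zeta<\frac{m+1+\tau}{2}<|\Lambda|.
\end{equation}
Let $C_i$ be the circulation with unit weight on the cycle $x_0\to x_1\to\dots\to x_i\to x_0$. For a small $\delta>0$, we define
\[
\mu^0:=\sum_{i=1}^Dc_iC_i,\qquad
c_i:=\begin{cases}
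\delta^{m-i}&\text{if $i<m$},\\
1-\tau&\text{if $i=m$},\\
\tau&\text{if $i=m+1$},\\
\delta^{i-m-1}&\text{if $i>m+1$}.
\end{cases}
\]
Let $\mu^2$ be a circulation whose support is the set of all allowed pairs. It exists because each allowed pair lies on a cycle of allowed pairs. We consider
\[
\mu:=\mu^0+\epsilon\mu^1+\epsilon^2\mu^2,\qquad x:=x_0.
\]
For $\epsilon>0$, the graph $(V,\mu)$ is simple and strongly connected, $\rho=\ell$, and $\IR_xV=D$. Moreover, $d(z,y)\leq\max\{1,\ell(y)-\ell(z)\}$, and $x_1$ is the only outer neighbor of $x$. For $y$ with $\ell(y)=r\geq1$, the inequality \eqref{eq:converse} therefore yields
\begin{equation}\label{eq:G}
r\,\kappa(x,y)\geq\cL\rho(y)+\Gamma(r),
\end{equation}
where
\[
\Gamma(r):=\frac12+\frac12\sum_z\frac{\mu_{zx}}{\mu(x)}\min\{\ell(z),r-1\}.
\]

Put $S:=\sum_ic_i$. As $\epsilon\to0$, we have
\begin{gather*}
\cH_x\to-\frac1{2S}\sum_ic_i(i+1),\qquad
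\Gamma(r)\to\frac r2-\frac1{2S}\sum_{i<r}c_i(r-1-i),\\
\cL\rho(x_r)\to\frac{r+1}{2}\,\frac{c_r}{\sum_{i\geq r}c_i}\quad(r\geq1),\qquad
\cL\rho(y)\to\frac{J_{\mu^1}(y)}{\mu^1(y)}\quad(y\in W).
\end{gather*}
We claim that, for small $\delta$, these limiting values satisfy $\cH_x>\Lambda$, and make the right hand side of \eqref{eq:G} strictly greater than $Kr$. As $\delta\to0$, the limiting value of $\cH_x$ tends to $-(m+1+\tau)/2$, which exceeds $\Lambda$ by \eqref{eq:tau}. For \eqref{eq:G}, there are three cases.
\begin{itemize}
\item Let $y=x_r$ with $r\leq m$. The right hand side is at least
\[
\frac r2+\frac{1}{2S}\Bigl((r+1)c_r-\sum_{i<r}c_i(r-1-i)\Bigr).
\]
This exceeds $r/2\geq Kr$ for small $\delta$, because $c_i/c_r\to0$ for $i<r$.
\item Let $y=x_r$ with $r>m$. Then $\cL\rho(x_r)$ tends to $(r+1)/2>Kr$ as $\delta\to0$, and $\Gamma(r)\geq0$.
\item Let $y\in W$. Then $r\geq m+2$, so $\Gamma(r)$ tends to $(m+1+\tau)/2>|\Lambda|-\zeta$. Also, $\cL\rho(y)>Kr-|\Lambda|+\zeta$.
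\end{itemize}
This proves the claim. Fixing $\delta$ and then taking $\epsilon$ small, we obtain \eqref{eq:hyp}.

Since $\mu^0$ does not meet $W$, the quotient $\mathcal{R}_p(g)$ converges to the corresponding quotient for $\mu^1$ as $\epsilon\to0$. By \eqref{eq:energy}, we get $\lambda^D_p(E_R(x))<\lambda$ for small $\epsilon$.

\smallskip
\emph{The case $\Lambda=-1$.} Fix $\lambda>\Theta_p(K,K-1,R-1,D-1)$. Apply Lemma \ref{lem:real} to these parameters, and choose $\mu^2$ as above. We then adjoin a new vertex $x$. Let $\mu^0$ be the sum of $\sum_{i=1}^{D-1}\delta^iC_i$ and the unit weights on $(x,x_0)$ and $(x_0,x)$. For $\mu:=\mu^0+\epsilon\mu^1+\epsilon^2\mu^2$, we have $\rho=\ell+1$ away from $x$, $\IR_xV=D$ and $\cH_x=-1$.

Since $x$ has only one neighbor, \eqref{eq:converse} reduces the curvature bound to $\cL\rho\geq K\rho-1$. On $W$, this holds for small $\epsilon$ by \eqref{eq:drift}. Letting $\epsilon\to0$ and then $\delta\to0$, we see that $\cL\rho(x_0)\to1$, and $\cL\rho(x_j)\to(j+1)/2$ for $j\geq1$. So it also holds at every $x_j$ for suitable $\delta$ and $\epsilon$. As before, $\mathcal{R}_p(g)<\lambda$ for small $\epsilon$.
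\end{proof}

\section{Estimates of the optimal constant}\label{sec:value}

Upper bounds for $\Theta_p$ follow by combining suitable instances of (P1)--(P3).

\begin{lem}\label{lem:upper}
Let $\Lambda<0$ and $2\gamma<1$. Then $\Theta_p\leq F_p(2\gamma)$ for all $p\geq1$, and $\Theta_1\leq2b/(R+1)$.
\end{lem}

\begin{proof}
Let $\lambda$ be feasible, and write $h,A,B$ for $h_R,A_R,B_R$. We use (P1), (P2), and then (P3) with $r=r'=R$, $s=(1-2\gamma)^{1/p}$ and $t=1$. This gives
\[
2\lambda\leq2\gamma(1+A)-A-B=2\gamma-(As^p+B)\leq2\gamma+(1-s)^p=2F_p(2\gamma).
\]
Next, put $c:=2b/(R+1)<1$. We have $(R+1)h\leq2+A+B$ by (P2), and $A+B\geq0$ by (P3) with $s=t=1$. Hence
\[
2\lambda\leq c(2+A+B)-(A+B)\leq2c.\qedhere
\]
\end{proof}

The next bound uses a long geometric sequence of levels. It corresponds to graphs whose edges descend by a fixed proportion of the distance from $x$.

\begin{lem}\label{lem:cascade}
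Let $\Lambda<0$ and $K<1/2$. Then
\[
\inf_D\Theta_p(K,\Lambda,R,D)\leq\left(\frac{16K}{p^2(1-2K)}\right)^{p/2}.
\]
\end{lem}

\begin{proof}
Define $\xi>0$ by $\cosh\xi=1/(1-2K)$, and put $w:=e^{-\xi}$ and $\sigma:=w^{2/p}$. Then
\begin{equation}\label{eq:w}
(1-w)^2=2K(1+w^2),\qquad 1-\sigma\leq\frac{2\xi}{p}\leq\frac4p\sqrt{\frac{K}{1-2K}}.
\end{equation}
Let $\lambda>0$ be feasible for every $D$. It suffices to show $\lambda\leq(1-\sigma)^p$.

Set $r_k:=\lceil Rw^{-k}\rceil$, and take a solution of (P1)--(P3) for $D=r_n$. We write $\alpha_k:=A_{r_k}$, $\beta_k:=B_{r_k}$ and $H_k:=r_kh_{r_k}$. Since $b_r\leq Kr$, the conditions (P1) and (P2) give
\begin{equation}\label{eq:H}
\alpha_k+\beta_k\leq2KH_k-2\lambda,\qquad \alpha_k\geq H_k-1,\qquad\beta_k\geq-1.
\end{equation}
Thus $0\leq H_k\leq2/(1-2K)$, and $\alpha_k,\beta_k$ are bounded in terms of $K$ alone.

We apply (P3) with $(r,r',s,t)=(r_k,r_k,\sigma,1)$ and with $(r_{k+1},r_k,1,\sigma)$:
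\begin{align*}
(1-\sigma)^p+w^2\alpha_k+\beta_k&\geq0,\\
(1-\sigma)^p+\alpha_{k+1}+w^2\beta_k&\geq\left(1-\frac{r_k}{r_{k+1}}\right)H_{k+1}-w^2\left(\frac{r_{k+1}}{r_k}-1\right)H_k.
\end{align*}
Sum both inequalities over $0\leq k<n$. Using $r_k/r_{k+1}\to w$ and the boundedness just shown, we obtain
\[
2n(1-\sigma)^p+(1+w^2)\sum_{k<n}(\alpha_k+\beta_k)\geq(1-w)^2\sum_{k<n}H_k-o(n).
\]
When we insert the first inequality of \eqref{eq:H}, the terms containing $H_k$ cancel by \eqref{eq:w}. Dividing by $2n$ and letting $n\to\infty$, we conclude $(1+w^2)\lambda\leq(1-\sigma)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
The assumptions imply $2b\leq R-1$, and the condition $KR\leq2|\Lambda|$ is equivalent to $b\leq|\Lambda|$. Hence the lower bounds follow from Lemmas \ref{lem:small}, \ref{lem:large} and \ref{lem:two}. The upper bounds follow from Lemmas \ref{lem:upper} and \ref{lem:cascade}.
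\end{proof}

\begin{rem}\label{rem:range}
(1) Let $K\leq1/2$, $\Lambda\leq-1$, $3\leq R\leq D$ and $KR+\Lambda\leq0$. We can choose $K'\in[K,1/2]$ and $\Lambda'\in[\Lambda,-1]$ such that $K'R+\Lambda'$ is positive and arbitrarily small. By Theorem \ref{thm:optimal} and Lemma \ref{lem:upper} for $(K',\Lambda')$, the infimum of $\lambda^D_p(E_R(x))$ under \eqref{eq:hyp} is zero.

(2) Let $K>1/2$, and take $D=R$ so large that $KR>(R+1)/2$. By \eqref{eq:trivial}, the bound $\IR_xV\leq R$ forces $\cH_x\geq-(R+1)/2$. Theorem \ref{thm:explicit} then gives a positive lower bound independent of $\Lambda$. On the other hand, $\Theta_p\to0$ as $\Lambda\downarrow-KR$ by Lemma \ref{lem:upper}. So the formula of Theorem \ref{thm:optimal} does not extend to any $K>1/2$.
\end{rem}

\section{Undirected graphs}\label{sec:undirected}

In this last section, $\Lambda=-1$ and $0<K\leq1$. We put $u_r:=1-Kr/2=(1-b_r)/2$.

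For an integer $N$ with $1/K<N\leq2/K$, we define the undirected graph $G_N$ on the vertices $x=x_0,x_1,\dots,x_{N-1},y_1,y_2$ as follows. Set $w_0:=1$ and $w_r:=w_{r-1}(2-Kr)/(Kr)$ for $1\leq r<N$. The edge $x_rx_{r+1}$ has weight $w_r$, each edge $x_{N-1}y_i$ has weight $w_{N-1}/2$, and $y_1y_2$ has weight $w_{N-1}(1-b_N)/(2b_N)$. The last edge is absent if $b_N=1$.

From $x_r$, the random walk moves away from $x$ with probability $u_r$, and toward $x$ with probability $u_r+b_r$. From $y_i$, it moves toward $x$ with probability $b_N$. Thus $\cL\rho=K\rho-1$. Since $x$ has only one neighbor, \eqref{eq:converse} shows $\kappa(x,\cdot)\geq K$.

\begin{proof}[Proof of Theorem \ref{thm:undirected}]
For $\lambda\geq0$, we set $\phi_r:=0$ for $r<R$ and $\phi_R=\psi_R:=1$. We define recursively
\[
e_r:=b_r\psi_r-\lambda\phi_r^{p-1},\qquad\psi_{r+1}:=\psi_r+\frac{e_r}{u_r},\qquad\phi_{r+1}:=\phi_r+\psi_{r+1}^{1/(p-1)}
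\]
up to the index $D$, where powers are extended as odd functions. These quantities are continuous in $\lambda$. The set of $\lambda\geq0$ with $e_R,\dots,e_D\geq0$ is closed, contains $0$, and is contained in $[0,b]$. Let $\lambda_*$ be its maximum, and take $\lambda=\lambda_*$. Then $1=\psi_R\leq\dots\leq\psi_D$. By maximality, $e_N=0$ for some $N\in\{R,\dots,D\}$.

Consider any graph as in the theorem, and put $f:=\phi_\rho$. Let $\rho(y)=r\geq R$. Let $a_+$ and $a_-$ be the probabilities of moving from $y$ to the levels $r+1$ and $r-1$. We have $a_++a_-\leq1$, and $a_--a_+\geq b_r$ by \eqref{eq:lap}. Hence $a_+\leq u_r$. For $r<D$, it follows that
\[
\cL_pf(y)=a_-\psi_r-a_+\psi_{r+1}\geq b_r\psi_r-u_r(\psi_{r+1}-\psi_r)=\lambda_*f(y)^{p-1}.
\]
For $r=D$, we have $a_+=0$, and $\cL_pf(y)\geq b_D\psi_D\geq\lambda_*f(y)^{p-1}$.

Let $g\geq0$ vanish outside $E_R(x)$. Set $v:=g^p/f^{p-1}$ on $E_R(x)$, and $v:=0$ elsewhere. If $f(y)>f(z)$, we have the Picone inequality
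\[
(f(y)-f(z))^{p-1}(v(y)-v(z))\leq|g(y)-g(z)|^p.
\]
It is \eqref{eq:convex} with $\sigma=f(z)/f(y)$ if $f(z)>0$, and it is an equality if $f(z)=0$. Summing it with the weights $\m_{yz}$ gives
\[
\lambda_*\sum_Vg^p\,\m\leq\sum_Vv\,\cL_pf\;\m\leq\frac12\sum_{y,z}|g(y)-g(z)|^p\m_{yz}.
\]
Thus $\lambda^D_p(E_R(x))\geq\lambda_*$. On $G_N$, the recursion and $e_N=0$ show that $\cL_pf=\lambda_*f^{p-1}$ on $E_R(x)$. So $\mathcal{R}_p(f)=\lambda_*$, and $G_N$ attains the minimum.

Now let $p=2$. For every $\lambda$, the recursion gives
\[
e_{r+1}=e_r+(b_{r+1}-\lambda)\frac{e_r}{u_r}+(K-\lambda)\psi_r.
\]
For $\lambda=\min\{b,K\}$, all $e_r$ are non-negative by induction. Hence $\min\{b,K\}\leq\lambda_*\leq b$, and $\lambda_*=b$ if $b\leq K$. Suppose $b\geq K$, so that $\lambda_*\geq K$. If $e_r=0$ for some $r<D$, then $0\leq e_{r+1}=(K-\lambda_*)\psi_r\leq0$. We may therefore take $N=D$.

Finally, the $n$-dimensional hypercube satisfies $\kappa\geq2/n$ (see \cite{LLY}). Its transition probabilities between levels agree with those of $G_n$ for $K=2/n$. If $R\geq n/2+1$, then $b\geq K$, so $f$ is an eigenfunction on the hypercube with eigenvalue $\lambda_*$.
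\end{proof}

\end{document}
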